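\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Li}{\operatorname{Li}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\GP}{\Gamma_{\Phi}}
\newcommand{\zP}{\zeta_{\Phi}}
\newcommand{\limP}{\lim\nolimits^{\Phi}}
\newcommand{\sumP}{\sum\nolimits^{\Phi}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Brown-Zagier relation from the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

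\section{Introduction}

Identities for hypergeometric series, expanded in their parameters, give
relations among multiple zeta values. An important example is Zagier's
evaluation \cite{Z} of $\zeta(2,\dots,2,3,2,\dots,2)$, on which Brown's
theorem \cite{B} on mixed Tate motives over $\mathbf Z$ depends. For real
multiple zeta values it now has several analytic proofs, such as
\cite{L}, \cite{LLO} and \cite{HS}.

Terasoma \cite{T} proved the same relation for an arbitrary associator
$\Phi$. He attaches to $\Phi$ a cohomology theory with higher direct images
and descent, evaluates Selberg integrals in it, and then follows Li
\cite{L}. A second proof has been available since the solution of the
Deligne-Drinfeld conjecture \cite{O}, \cite{H}. One takes Zagier's theorem,
lifts it to motivic multiple zeta values by \cite{B}, and uses the fact
that the associator relations generate all motivic relations
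\cite[\S 1.2]{H}.

Here we deduce the relation directly from the pentagon equation, by
computations with formal power series. The coefficients
$\zP(k_1,\dots,k_r)$ are defined in \S\ref{subsec:associators}.

\begin{theorem}[Terasoma]\label{main theorem}
Let $\Phi$ be an associator over a commutative $\mathbf Q$-algebra. For all
integers $a,b\geq 0$,
$$
\zP(2^a,3,2^b)=2\sum_{r=1}^{a+b+1}(-1)^r c_{a,b}^r\,
\zP(2r+1)\,\zP(2^{a+b+1-r}),
$$
where $2^n$ in an index stands for $n$ entries equal to $2$, and
$$
c_{a,b}^r=\binom{2r}{2a+2}-(1-2^{-2r})\binom{2r}{2b+1}.
$$
\end{theorem}

We use the pentagon equation once, on five explicit $3\times 3$ matrices.
The outcome is an analogue of Abel's limit theorem (\S\ref{sec:pentagon}).
It turns three elementary identities of power series into the formulas of
Gauss, Dixon and Whipple for $\Phi$ (\S\ref{sec:hypergeometric}), and
Theorem \ref{main theorem} is a first derivative of the last formula
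(\S\ref{sec:final}). The facts we quote are the linear independence and the
shuffle product of multiple polylogarithms, the hypergeometric differential
equation, and Euler's transformation. In particular Zagier's theorem is not
assumed. It is recovered as the case of the KZ associator.

The proof also gives the following statement. It is remarked in
\cite[Remark 5.21]{BCK} that no algebraic proof was known in this setting.

\begin{corollary}\label{double shuffle}
The relation of Theorem \ref{main theorem} holds for every solution of the
extended double shuffle relations.
\end{corollary}

Several ingredients have earlier sources. Proposition \ref{null sequences}
is a special case of the double shuffle relations for associators
\cite{F1}, and we give a direct proof of it. The idea of obtaining such
relations by convolution is due to Deligne and Terasoma (see \cite{EF}),
and our matrices are a variant of those for middle convolution \cite{DR}.
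Theorem \ref{Abel} is modelled on the comparison of regularizations in
\cite{IKZ}. Gauss's formula for associators is in \cite{F2}, and Dixon's is
in \cite{T}. The generating function in \S\ref{sec:final} is Zagier's, and
the plan of evaluating it by identities for ${}_3F_2$ is Li's.

\begin{notation}
We fix a commutative $\mathbf Q$-algebra $R$. A \emph{parameter} is a
$\mathbf Q$-linear form in commuting formal variables. Modules and linear
maps are extended coefficientwise to power series in these variables,
without change of notation. We put $(a)_n=a(a+1)\cdots(a+n-1)$ and
$\theta=t\frac{d}{dt}$.
\end{notation}

\section{Harmonic sums and differential equations}

In this section, we attach to an associator the value of a function at
$t=1$ and the sum of a series.

\subsection{Associators}\label{subsec:associators}
An associator \cite{D} is a series
$\Phi\in R\langle\!\langle e_0,e_1\rangle\!\rangle$ with the following two
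properties. It also satisfies hexagon equations, which we do not need.
\begin{enumerate}
\item $\log\Phi$ is a Lie series without linear terms. Hence
$\Phi(e_0,0)=\Phi(0,e_1)=1$, and $\Phi(e_0+b,e_1)=\Phi(e_0,e_1)$ for central
$b$.
\item If $t_{ij}=t_{ji}$ $(1\leq i\neq j\leq 4)$ satisfy
\begin{equation}\label{braid}
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0
\qquad(i,j,k,l\text{ distinct}),
\end{equation}
then the pentagon equation holds:
\begin{multline}\label{pentagon}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})\\
=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
\end{multline}
\end{enumerate}
For an index $\kk=(k_1,\dots,k_r)$ of positive integers, put
$e_{\kk}=e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1$. The index is
\emph{admissible} if $r=0$ or $k_r\geq 2$. In this case $\zP(\kk)$ is
$(-1)^r$ times the coefficient of $e_{\kk}$ in $\Phi$. The sign, left
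implicit in \cite{T}, makes $\zP(\kk)$ the usual multiple zeta value when
$\Phi$ is the KZ associator.

The analogue of $\Gamma(1+a)$ is
$$
\GP[a]=\exp\Big(\sum_{k\geq 2}\zP(k)\frac{(-a)^k}{k}\Big).
$$
We write $\GP[a_1,\dots,a_n]=\GP[a_1]\cdots\GP[a_n]$. An entry $a\pm b$
stands for the two entries $a+b,\ a-b$.

\subsection{$\Phi$-values and $\Phi$-sums}
For $n\geq 0$ we set
$$
H(\kk)_n=\sum_{0<m_1<\dots<m_r\leq n}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}},
\qquad
\Li_{\kk}(t)=\sum_{0<m_1<\dots<m_r}\frac{t^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}.
$$
Both are $1$ for the empty index. Let $\cH$ be the $R$-span of the
sequences $H(\kk)$, and $\cL\subset R[[t]]$ that of the series $\Li_{\kk}$.
A product of nested sums is a sum of nested sums, so $\cH$ is a ring under
termwise multiplication. For a sequence $u$, we put $u_{-1}=0$ and
$$
\widehat u=(1-t)\sum_{n\geq 0}u_nt^n=\sum_{n\geq 0}(u_n-u_{n-1})t^n .
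$$
This map sends $H(\kk)$ to $\Li_{\kk}$.

The series $\Li_{\kk}$ are linearly independent over $\mathbf Q$, hence over
$R$, and they multiply by the shuffle product of the words $e_{\kk}$ (see
\cite{MPH}). Since $\exp(-Te_1)\Phi$ is group-like, the rule
$$
Z(\Li_{\kk})=(-1)^r\cdot
\big(\text{coefficient of $e_{\kk}$ in }\exp(-Te_1)\Phi\big)
$$
defines an $R$-algebra homomorphism $Z:\cL\to R[T]$. It plays the role of
the value at $t=1$.

\begin{definition}
A sequence $u$ is \emph{admissible} if it is a linear combination of the
$H(\kk)$ with $\kk$ admissible. We then put $\limP u=Z(\widehat u)$. This is
the constant obtained by replacing each $H(\kk)$ by $\zP(\kk)$. A series
$\sum_{m\geq 0}c_m$ is \emph{admissible} if its sequence $u$ of partial sums
is admissible, and we then put $\sumP c_m=\limP u$.
\end{definition}

For a parameter $a$, let $[a]$ be the sequence
\begin{equation}\label{bracket}
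[a]_n=\frac{(1+a)_n}{n!}=\prod_{m=1}^n\Big(1+\frac am\Big)
=\exp\Big(-\sum_{k\geq 1}H(k)_n\frac{(-a)^k}{k}\Big).
\end{equation}
It is a unit of $\cH$, and $\widehat{[a]}=(1-t)^{-a}$.

We have $\sum_{m=1}^nH(\kk)_{m-1}m^{-j}=H(\kk,j)_n$. So a series is
admissible if its terms for $m\geq 1$ are $u_{m-1}/(m^i(m+d)(m+d'))$, with
$u\in\cH$, $i\geq 0$ and parameters $d,d'$. This covers all the
hypergeometric series summed below, because for $m\geq 1$
\begin{equation}\label{general term}
\frac{(a)_m(b)_m(c)_m}{m!\,(1+d)_m(1+d')_m}
=\frac{abc}{m(m+d)(m+d')}\Big(\frac{[a][b][c]}{[d][d']}\Big)_{m-1}.
\end{equation}

\subsection{Differential equations}
Let $\cA=R\langle\!\langle e_0,e_1\rangle\!\rangle[[b]]$ with $b$ central.
Let $V=\cA/\cA e_0$, and let $v\in V$ be the class of $1$. Thus $e_0v=0$,
and an element of $V$ is uniquely a series in the $b^je_{\kk}v$. We apply
$Z$ to each coefficient of such a series. The recurrence in the next lemma
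is the equation $\frac{df}{dt}=(\frac{P_0}{t}+\frac{P_1}{t-1})f$.

\begin{lemma}\label{differential equation}
Let $P_0,P_1$ be square matrices whose entries are linear forms in
$e_0,e_1,b$. Let $f=\sum f_nt^n$, where the $f_n$ are columns over $V$
satisfying
$$
(n-P_0)f_n=-P_1(f_0+\dots+f_{n-1})\qquad(n\geq 0).
$$
Then $f$ has coefficients in $\cL$, and
$Z(f)=\exp(-TP_1)\,\Phi(P_0,P_1)f_0$.
\end{lemma}

\begin{proof}
For $n\geq 1$ we have
$f_n=-\sum_{k\geq 1}n^{-k}P_0^{k-1}P_1(f_0+\dots+f_{n-1})$. Iteration gives
$f=\sum_{\kk}(-1)^r\Li_{\kk}(t)\,e_{\kk}(P_0,P_1)f_0$. Now apply $Z$. The
words ending in $e_0$ contribute nothing to the asserted formula, since
$P_0f_0=0$.
\end{proof}

\section{Pentagon equation and Abel's theorem}\label{sec:pentagon}

In this section, we find how $Z(\widehat u)$ changes when $u$ is multiplied
by sequences $[a]^{\pm1}$.

\subsection{A matrix entry of the pentagon equation}
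From now on,
$$
P_0=\begin{pmatrix}e_0&-e_1\\0&-b\end{pmatrix},\qquad
P_1=\begin{pmatrix}e_1&e_1\\b&b\end{pmatrix}.
$$

\begin{proposition}\label{matrix entry}
There is a series $\beta(e_1,b)\in R[[e_1,b]]$ such that
$$
(1,1)\,\Phi(P_0,P_1)\begin{pmatrix}v\\0\end{pmatrix}
=\beta(e_1,b)\,\Phi(e_0,e_1)\,v .
$$
\end{proposition}

\begin{proof}
We set
\begin{gather*}
t_{12}=\begin{pmatrix}e_0&0&0\\e_0&0&0\\0&0&0\end{pmatrix},\quad
t_{23}=\begin{pmatrix}b&0&0\\0&0&0\\0&0&0\end{pmatrix},\quad
t_{24}=\begin{pmatrix}e_1&0&0\\e_1&0&0\\b&0&0\end{pmatrix},\\
t_{13}=\begin{pmatrix}0&0&0\\-e_0&e_0+b&-e_1\\0&0&0\end{pmatrix},\quad
t_{34}=\begin{pmatrix}0&0&0\\-e_1&e_1&e_1\\-b&b&b\end{pmatrix},
\end{gather*}
and define $t_{14}$ by $\sum_{i<j}t_{ij}=0$. In block form,
\begin{equation}\label{blocks}
t_{12}+t_{13}=\diag(e_0,P_0+b),\qquad t_{24}+t_{34}=\diag(e_1,P_1).
\end{equation}

We first check (\ref{braid}). The products $t_{12}t_{34}$, $t_{34}t_{12}$,
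$t_{13}t_{24}$, $t_{24}t_{13}$ vanish. By (\ref{blocks}), $t_{23}$ commutes
with $C=t_{12}+t_{13}+t_{23}$ and $C'=t_{23}+t_{24}+t_{34}$. Also
$$
Ct_{12}=t_{12}C=(e_0+b)t_{12},\qquad C't_{24}=t_{24}C'=(e_1+b)t_{24}.
$$
This gives all the relations not involving $t_{14}$. For a fixed pair $ij$
there are three relations, and they add up to zero because
$\sum_{i<j}t_{ij}=0$. If $ij\neq 14$, two of them do not involve $t_{14}$,
so all three hold. In particular $[t_{14},t_{23}]=0$. Moreover, for $k=2,3$
the sum $t_{14}+t_{1k}+t_{k4}$ commutes with $t_{1k}$ and $t_{k4}$, hence
with $t_{14}$. So (\ref{braid}) holds.

We multiply (\ref{pentagon}) by the row $\ell=(-1,1,1)$ on the left and by
the column $w={}^t(v,v,0)$ on the right. We have
$$
\ell\,t_{12}=\ell\,(t_{23}+t_{24})=0,\qquad
(t_{13}+t_{23})w=bw,\qquad t_{34}w=0 .
$$
So the left hand side becomes $\ell w=0$.

On the right hand side, $\Phi(t_{12},t_{23})w=w$, because
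$t_{12}t_{23}^nw=0$ for all $n\geq 0$. The middle factor is
$\diag(\Phi(e_0,e_1),\Phi(P_0,P_1))$ by (\ref{blocks}). Finally, with
$\epsilon=(1,0,0)$,
$$
\ell\,t_{34}=(e_1+b)\ell,\qquad \ell\,t_{23}=-b\epsilon,\qquad
\epsilon\,t_{34}=0,\qquad \epsilon\,t_{23}=b\epsilon .
$$
Hence every word in $t_{23},t_{34}$ which contains $t_{23}$ sends $\ell$
into $R[e_1,b]\,\epsilon$. Since $\Phi(0,t_{34})=1$, we get
$\ell\,\Phi(t_{23},t_{34})=(-\beta,1,1)$ for some $\beta\in R[[e_1,b]]$.
The vanishing of the right hand side is now the assertion.
\end{proof}

\subsection{$\Phi$-Abel's theorem}
Let $\cN=\{u\in\cH\mid Z(\widehat u)=0\}$.

\begin{proposition}\label{null sequences}
For every $k\geq 1$, we have $H(k)\,\cN\subset\cN$.
\end{proposition}

\begin{proof}
The $V$-valued sequence $U=\sum_{\kk}(-1)^rH(\kk)\,e_{\kk}v$ satisfies
$$
(n-e_0)(U_n-U_{n-1})=-e_1U_{n-1},\qquad Z(\widehat U)=\exp(-Te_1)\Phi v .
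$$
Put $W=U/[b]$, and write $W_n-W_{n-1}=g_n+h_n$ with
$$
g_n=\frac{U_n-U_{n-1}}{[b]_n},\qquad h_n=\frac{U_{n-1}}{[b]_n}-W_{n-1}.
$$
Then $g_0=v$, $h_0=0$ and
$$
(n-e_0)g_n+e_1h_n=-e_1W_{n-1},\qquad (n+b)h_n=-bW_{n-1}.
$$
So Lemma \ref{differential equation} applies to $f_n={}^t(g_n,h_n)$. Using
$(1,1)P_1=(e_1+b)(1,1)$ and Proposition \ref{matrix entry}, we obtain
$$
Z(\widehat W)=\exp(-T(e_1+b))\,\beta(e_1,b)\,\Phi v
=\exp(-bT)\,\beta\Big(-\frac{d}{dT},b\Big)Z(\widehat U).
$$
By comparing the coefficients of $e_{\kk}v$, we get
$$
Z\big(\widehat{u/[b]}\big)
=\exp(-bT)\,\beta\Big(-\frac{d}{dT},b\Big)Z(\widehat u)
$$
for $u=H(\kk)$, and hence for all $u\in\cH$. Therefore multiplication by
any coefficient of $1/[b]$, as a series in $b$, preserves $\cN$. The same is
then true of the coefficients $(-1)^kH(k)/k$ of its logarithm.
\end{proof}

\begin{theorem}[$\Phi$-Abel's theorem]\label{Abel}
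Let $Q=[a_1]\cdots[a_i]/([b_1]\cdots[b_j])$ and
$s=a_1+\dots+a_i-b_1-\dots-b_j$. For an admissible sequence $u$, the series
in parentheses below belongs to $\cL$, and
$$
Z\Big((1-t)^{1+s}\sum_{n\geq 0}Q_nu_nt^n\Big)
=\frac{\GP[s,b_1,\dots,b_j]}{\GP[a_1,\dots,a_i]}\,\limP u .
$$
\end{theorem}

\begin{proof}
Let $\gamma$ be the quotient of Gamma functions, and let $c=\limP u$. By
Proposition \ref{null sequences}, $\cN$ is a module over
$R[H(1),H(2),\dots]$. It contains $u-c$, and also $H(k)-\zP(k)$ for
$k\geq 2$. In the expression for $Q/[s]$ given by (\ref{bracket}), $H(1)$
cancels, and replacing the other $H(k)$ by $\zP(k)$ gives $\gamma$. Hence
$Q-\gamma[s]\in\cN$, and
$$
Qu-c\gamma[s]=Q(u-c)+c\,(Q-\gamma[s])\in\cN .
$$
Thus $Z(\widehat{Qu})=c\gamma\,Z((1-t)^{-s})$. We multiply this by
$Z((1-t)^s)$ and use that $Z$ is a ring homomorphism.
\end{proof}

\section{$\Phi$-hypergeometric series and Dixon's theorem}
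\label{sec:hypergeometric}

In this section, we derive summation formulas from Theorem \ref{Abel}. For
their classical forms, see \cite[Chapters I and III]{Ba}.

\subsection{$\Phi$-Gauss's theorem}
The series $F(a,b;c;t)=\sum_n\frac{(a)_n(b)_n}{n!\,(c)_n}t^n$ is annihilated
by $\theta(\theta+c-1)-t(\theta+a)(\theta+b)$. Euler's transformation reads
\begin{equation}\label{Euler}
F(a,b;1+c;t)=(1-t)^{1+c-a-b}F(1+c-a,1+c-b;1+c;t).
\end{equation}
The coefficients of the last series are $Q=[c-a][c-b]/[c]$. So Theorem
\ref{Abel} with $u=1$ shows that $F(a,b;1+c;t)\in\cL$ and
\begin{equation}\label{Gauss}
Z\big(F(a,b;1+c;t)\big)=\frac{\GP[c,\,c-a-b]}{\GP[c-a,\,c-b]}.
\end{equation}

\subsection{$\Phi$-Dixon's theorem}

\begin{proposition}\label{Dixon}
We have
$$
\sumP\frac{(2a)_m(b)_m(c)_m}{m!\,(1+2a-b)_m(1+2a-c)_m}
=\frac{\GP[a,\,a-b-c,\,2a-b,\,2a-c]}{\GP[2a,\,2a-b-c,\,a-b,\,a-c]}.
$$
\end{proposition}

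\begin{proof}
Let $u$ be the sequence of partial sums of the series. Put $s=a-b-c$ and
$Q=[2a-b][2a-c]/([a][2a])$. We claim that
\begin{equation}\label{product}
F(b,c;1+a;t)\,F(-s,a;1+a;t)=(1-t)^{1+s}\sum_{n\geq 0}Q_nu_nt^n .
\end{equation}
Granting this, we apply $Z$. By (\ref{Gauss}) and Theorem \ref{Abel},
$$
\frac{\GP[a,s]}{\GP[a-b,\,a-c]}\cdot\frac{\GP[a,s]}{\GP[a+s]}
=\frac{\GP[s,a,2a]}{\GP[2a-b,\,2a-c]}\,\limP u,
$$
which is the proposition.

The coefficients of $t^n$ in (\ref{product}) are rational functions of
$a,b,c$. To prove the claim, we may therefore take $a,b,c$ to be small
positive numbers. By (\ref{Euler}), $f=(1-t)^{-1-s}F(b,c;1+a;t)$ is
annihilated by
$$
L=\theta(\theta+a)-t(\theta+1+a-b)(\theta+1+a-c).
$$
Put $g=t^aF(-s,a;1+a;t)$ and $\chi=\theta g=at^a(1-t)^s$. Since
$(1-t)\theta\chi=(a-(a+s)t)\chi$, we have
\begin{align*}
L(fg)&=(1-t)(2\chi\,\theta f+f\,\theta\chi)+(a-(2+a+s)t)f\chi\\
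&=2\,\theta\big((1-t)f\chi\big)=2a\,\theta\big(t^aF(b,c;1+a;t)\big).
\end{align*}
Write $fg=\sum_nQ_nu'_nt^{n+a}$. Comparing the coefficients of $t^{n+a}$, we
get
$$
(n+a)(n+2a)\,Q_n\,(u'_n-u'_{n-1})=2a(n+a)\frac{(b)_n(c)_n}{n!\,(1+a)_n}.
$$
As $2a(1+2a)_n=(n+2a)(2a)_n$, this says that $u'_n-u'_{n-1}$ is the $n$-th
term of our series. Hence $u'=u$, which proves (\ref{product}).
\end{proof}

\subsection{A variant of Whipple's theorem}
The next lemma is a form of the transformation of Kummer and Thomae.

\begin{lemma}\label{Kummer}
Let $g=\sum g_mt^m$ and $g'=\sum g'_mt^m$ satisfy $(1-t)^dg=(1-t)^{d'}g'$.
If both series below are admissible, then
$$
\frac{\GP[d-a]}{\GP[d]}\sumP\frac{(a)_m\,g_m}{(1+d)_m}
=\frac{\GP[d'-a]}{\GP[d']}\sumP\frac{(a)_m\,g'_m}{(1+d')_m}.
$$
\end{lemma}

\begin{proof}
Let $u$ be the sequence of partial sums on the left, and put
$f_n=u_n[d]_n/[a]_n$. Then $(n+a)f_n-(n+d)f_{n-1}=ag_n$. It follows that
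$J=(1-t)^{1+d-a}\sum f_nt^n$ satisfies
$$
(\theta+a)J=a(1-t)^{d-a}g,\qquad J(0)=g_0 .
$$
These conditions determine $J$, and they are unchanged when $(d,g)$ is
replaced by $(d',g')$. By Theorem \ref{Abel}, both sides of the asserted
equality are $Z(J)/\GP[a]$.
\end{proof}

Let $x,y,z$ be variables. We set
$$
p=\frac{x+y}{2},\qquad q=\frac{x-y}{2},\qquad
\tau_m=\frac{(x)_m(-x)_m(z)_m}{m!\,(1+z+y)_m(1+z-y)_m}.
$$
For $m\geq 1$, $\tau_m$ is divisible by $xz$. The series $\sum\tau_m$ and
$\sum m\tau_m/(xz)$ are admissible by (\ref{general term}).

\begin{proposition}\label{Whipple}
We have
$$
\sumP\Big(1+\frac{2qm}{xz}\Big)\tau_m
=\frac{\GP[z\pm y,\ \frac z2\pm q]}{\GP[z\pm 2q,\ \frac z2\pm p]}.
$$
\end{proposition}

\begin{proof}
We use Lemma \ref{Kummer} with $a=x$, $d=z+x$, $d'=z+y$ and
$$
g=F(z+2q,-y;1+z-y;t),\qquad g'=(1-t)F(1-x,1+z;1+z-y;t).
$$
The equality $(1-t)^dg=(1-t)^{d'}g'$ is (\ref{Euler}). Since
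$(m-x)(m+z)-m(m+z-y)=-xz-2qm$, we have
$$
g'_m=\frac{(-x)_m(z)_m}{m!\,(1+z-y)_m}\Big(1+\frac{2qm}{xz}\Big).
$$
So the series on the right in the lemma is the one to be evaluated. The
series on the left is that of Proposition \ref{Dixon} at
$(a,b,c)=(\frac z2+q,x,-y)$. The required sum is therefore
\[
\frac{\GP[z+y]}{\GP[z-2q]}\cdot\frac{\GP[z]}{\GP[z+x]}\cdot
\frac{\GP[\frac z2\pm q,\ z-y,\ z+x]}{\GP[z+2q,\ z,\ \frac z2\pm p]}.
\qedhere
\]
\end{proof}

\section{Generating function and Brown-Zagier relation}\label{sec:final}

In this section, we expand Proposition \ref{Whipple} to first order in $z$.
All congruences are modulo $z^2$.

\subsection{Zagier's generating function}
We set
\begin{gather*}
\phi(x,y)=\sum_{a,b\geq 0}(-1)^{a+b+1}\zP(2^a,3,2^b)\,x^{2a+2}y^{2b+1},\\
\bs(y)=\sum_{n\geq 0}(-1)^n\zP(2^n)\,y^{2n+1},\qquad
A(y)=\sum_{r\geq 1}\zP(2r+1)\,y^{2r}.
\end{gather*}
The definition of $\GP$ gives
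\begin{equation}\label{first order}
\GP[z\pm y]\equiv\GP[\pm y]\,(1-2zA(y)).
\end{equation}

\begin{proposition}\label{generating function}
We have $\bs(y)=y/\GP[\pm y]$ and
$$
\bs(y)\sumP\tau_m\equiv\bs(y)+z\,\phi(x,y).
$$
\end{proposition}

\begin{proof}
Put $Q=[y][-y]$, so that $Q_n=\prod_{k=1}^n(1-y^2/k^2)$. By
(\ref{general term}),
$$
Q_n\sum_{m=0}^n\tau_m\equiv Q_n+z\sum_{m=1}^n\
\prod_{0<k<m}\Big(1-\frac{x^2}{k^2}\Big)\cdot\frac{-x^2}{m^3}\cdot
\prod_{m<k\leq n}\Big(1-\frac{y^2}{k^2}\Big).
$$
Expanding the products, we see that the right hand side is admissible and
that its $\Phi$-limit is $(\bs(y)+z\phi(x,y))/y$. Theorem \ref{Abel} with
$s=0$ then gives
$$
\frac{y}{\GP[\pm y]}\sumP\tau_m\equiv\bs(y)+z\,\phi(x,y).
$$
Setting $z=0$ gives the first assertion, and the second follows.
\end{proof}

\subsection{Brown-Zagier relation}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The substitution $y\mapsto -y$ fixes $\tau_m$ and exchanges $p$ and $q$. We
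take $p$ times the formula of Proposition \ref{Whipple} and subtract $q$
times its image under this substitution. The terms $m\tau_m$ cancel, and
since $p-q=y$ we obtain
$$
\frac{y}{\GP[z\pm y]}\sumP\tau_m
=\frac{p\,\GP[\frac z2\pm q]}{\GP[\frac z2\pm p,\ z\pm 2q]}
-\frac{q\,\GP[\frac z2\pm p]}{\GP[\frac z2\pm q,\ z\pm 2p]}.
$$
Let $\lambda,\mu\in R[[p,q]]$ be the values at $z=0$ of the two fractions on
the right. By (\ref{first order}) and Proposition
\ref{generating function},
\begin{align*}
\bs(y)+z\big(\phi(x,y)+2\bs(y)A(y)\big)
\equiv{}&\lambda+z\lambda\big(A(p)-A(q)+2A(2q)\big)\\
&-\mu-z\mu\big(A(q)-A(p)+2A(2p)\big).
\end{align*}
The constant terms give $\lambda-\mu=\bs(y)=\bs(p-q)$. As $\lambda$ is even
in $q$ and $\mu$ is odd in $q$, we also have $\lambda+\mu=\bs(p+q)=\bs(x)$.
We substitute $2\lambda=\bs(x)+\bs(y)$ and $2\mu=\bs(x)-\bs(y)$ in the
coefficient of $z$. The result is
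\begin{align*}
\phi(x,y)={}&\bs(y)\big(A(x+y)+A(x-y)-2A(y)\big)\\
&-\bs(x)\big(B(x+y)-B(x-y)\big),
\end{align*}
where $B(y)=A(y)-A(y/2)=\sum_{r\geq 1}(1-2^{-2r})\zP(2r+1)y^{2r}$. By the
binomial theorem, the coefficient of $x^{2a+2}y^{2b+1}$ on the right is
$$
2\sum_{r=1}^{a+b+1}(-1)^{a+b+1-r}c_{a,b}^r\,\zP(2r+1)\,\zP(2^{a+b+1-r}).
$$
On the left it is $(-1)^{a+b+1}\zP(2^a,3,2^b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{double shuffle}]
Let $\zeta(\kk)\in R$ be a solution of the extended double shuffle
relations. By \cite[Theorem 2]{IKZ}, there are $R$-algebra homomorphisms
$Z:\cL\to R[T]$ and $Z^*:\cH\to R[T]$, and an invertible $R$-linear map
$\rho$ of $R[T]$, such that $Z(\Li_{\kk})=\zeta(\kk)$ for admissible $\kk$
and $Z(\widehat u)=\rho(Z^*(u))$ for all $u\in\cH$. Then $\cN=\ker Z^*$ is an
ideal of $\cH$, so Proposition \ref{null sequences} holds. The rest of the
proof of Theorem \ref{main theorem} uses only this proposition and the
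properties of $Z$ just stated.
\end{proof}

\end{document}
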